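\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setenumerate{label={\normalfont(\roman*)},itemsep=1pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introA}{Theorem \ref{thm:grid}}
\newtheorem*{introB}{Corollary \ref{cor:MA}}
\newtheorem*{introC}{Theorem \ref{thm:subdivisions}}
\newtheorem*{introD}{Theorem \ref{thm:classification}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\operatorname{cf}}
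\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\anc}{\operatorname{anc}}
\newcommand{\up}[1]{\lfloor #1\rfloor}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HCm}{\mathrm{HC}_{\mathrm m}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\dia}{\diamondsuit_{\omega_1}}

\title[Grid theorems for ends of uncountable degree]{Grid theorems for ends of uncountable degree\\ and Halin's conjecture for minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Halin's grid theorem to ends of uncountable degree, using minors in place of subdivisions. Let $\Gamma_\kappa$ be the Cartesian product of a $\kappa$-star and a ray. Under $\MA_{\aleph_1}$, a graph has an end of uncountable degree if and only if it has $\Gamma_{\aleph_1}$ as a minor. For subdivisions, ZFC refutes every such characterisation, even by a list of $\aleph_1$ graphs. Every end of degree $\kappa$ yields a $\Gamma_\kappa$ minor if $\MA_\kappa$ holds or $\kappa$ is a precalibre of measure algebras. In ZFC the same is true for every regular $\kappa>2^{\aleph_0}$ outside the intervals $(\mu,2^\mu]$, where $\mu$ is a singular strong limit of countable cofinality. We show that the minor version of Halin's end degree conjecture is independent at $\aleph_1$ and at $\aleph_{\omega+1}$, and we decide it for all cardinals under PFA and under $V=L$.
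\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Two rays (one-way infinite paths) in a graph are \textbf{equivalent} if infinitely many disjoint paths join them, and an \textbf{end} is a class of equivalent rays. The \textbf{degree} of an end is the largest size of a set of disjoint rays in it. Halin showed that this maximum exists, and that a single graph accounts for all ends of infinite degree.

\begin{theorem}[Halin \cite{Halin1965}]\label{thm:halin}
If $\varepsilon$ is an end of infinite degree of a graph $G$, then $G$ contains a subdivided hexagonal quarter grid all of whose rays lie in $\varepsilon$.
\end{theorem}

Halin later proposed an extension to all degrees. Take a set of disjoint rays and a set of paths between them whose interiors avoid the rays and each other. The corresponding \textbf{ray graph} has the rays as vertices, and two rays are adjacent if infinitely many disjoint paths of the set join them. If the ray graph is a star with $\kappa$ leaves, the configuration is a \textbf{$\kappa$-star of rays}.

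\begin{conjecture}[Halin {\cite[Conjecture~6.1]{Halin2000}}]
Every end of degree $\kappa$ contains $\kappa$ disjoint rays that carry a connected ray graph.
\end{conjecture}

Write $\HC(\kappa)$ for this statement. Geschke, Kurkofka, Melcher and Pitz \cite{GKMP} proved $\HC(\aleph_n)$ for $2\le n\le\omega$. They refuted $\HC(\kappa)$ whenever $\cf\kappa$ is the successor of a cardinal of countable cofinality, in particular for $\aleph_1$ and $\aleph_{\omega+1}$. Their example for $\aleph_1$ is a ray inflation of a special Aronszajn tree. Fernandes \cite{Fernandes} determined $\HC(\kappa)$ for almost all $\kappa>2^{\aleph_0}$ in terms of cardinal arithmetic. Aurichi, Fernandes and Magalh\~aes J\'unior \cite{AFM} used semi-special trees that are not special to obtain, from diamond principles, counterexamples of a different shape, and they proved that embeddings between ray inflations are rigid on a club. Most recently, Pitz and Tietgen \cite{PitzTietgen} proved that the conjecture becomes true if the paths for different adjacencies may overlap. The overlaps are unrestricted, so their theorem does not exhibit a particular graph inside the end.

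This leaves open whether Theorem~\ref{thm:halin} has a counterpart for uncountable degree. The hexagonal grid has maximum degree three, so in Theorem~\ref{thm:halin} it makes no difference whether one asks for a subdivision or a minor. We show that for uncountable degree the difference is decisive.

The \textbf{$\kappa$-grid} $\Gamma_\kappa$ is the Cartesian product of the star $K_{1,\kappa}$ and a ray. It is the simplest $\kappa$-star of rays. For uncountable $\kappa$ we consider two statements about an arbitrary set $\mathcal R$ of $\kappa$ disjoint equivalent rays in an arbitrary graph $G$.
\begin{itemize}[leftmargin=5.5em]
\item[$\HCm(\kappa)$:] $G$ has a $\kappa$-star of rays as a minor, and its leaf rays are members of $\mathcal R$.
\item[$\GT(\kappa)$:] $G$ has $\Gamma_\kappa$ as a minor, and its leaf rays arise from members of $\mathcal R$ by contracting finite subpaths.
\end{itemize}
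The first is Halin's conjecture for minors, with prescribed rays; nothing is lost by considering only stars (Remark~\ref{rem:ray-graphs}). The second is the grid theorem for degree $\kappa$, and it implies the first. Our main result is the following.

\begin{introA}
Let $\kappa$ be an uncountable cardinal. Each of the following implies $\GT(\kappa)$.
\begin{enumerate}
\item $\kappa>2^{\aleph_0}$ is regular, and no singular strong limit cardinal $\mu$ of countable cofinality satisfies $\mu<\kappa\le2^\mu$.
\item $\MA_\kappa$ holds.
\item $\kappa$ is a precalibre of measure algebras.
\end{enumerate}
\end{introA}

By (i), ZFC proves the grid theorem for every regular cardinal between $2^{\aleph_0}$ and $\beth_\omega$. By (ii), it is consistent that the grid theorem holds for all uncountable cardinals up to any given bound, including those at which $\HC$ is refutable. At $\aleph_1$ we obtain a characterisation by one excluded minor.

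\begin{introB}
Assume $\MA_{\aleph_1}$. A graph has an end of uncountable degree if and only if it has $\Gamma_{\aleph_1}$ as a minor.
\end{introB}

No additional axiom can give such a result for subdivisions.

\begin{introC}
Let $\mathcal H$ be a set of at most $\aleph_1$ graphs, each with an end of uncountable degree. There is a graph with an end of degree $\aleph_1$ that contains no subdivision of any member of $\mathcal H$.
\end{introC}

Some hypothesis is needed in Theorem~\ref{thm:grid}. We construct two new kinds of ends that have no large star of rays even as a minor. Together with the positive results, they give the following classification, in which SCH is the singular cardinal hypothesis.

\begin{introD}
Assume \textup{SCH} and $2^{\aleph_0}<\aleph_\omega$, and let $\kappa$ be uncountable.
\begin{enumerate}
\item If $\cf\kappa\ne\aleph_1$, then $\HCm(\kappa)$ fails if and only if $\cf\kappa$ is the successor of a singular strong limit cardinal of countable cofinality.
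\item If $\cf\kappa=\aleph_1$, then $\HCm(\kappa)$ holds if every semi-special $\omega_1$-tree is special, and it fails under $\dia$.
\end{enumerate}
\end{introD}

This decides $\HCm(\kappa)$ for every $\kappa$ under $V=L$ and under the proper forcing axiom PFA. Under PFA, which implies SCH \cite{Viale}, the first failure is at $\beth_\omega^+$. Jensen's model of GCH in which all Aronszajn trees are special \cite{DevlinJohnsbraten} shows that $\HCm(\aleph_1)$ is independent of ZFC+GCH. Comparing GCH with $\mathrm{CH}+2^{\aleph_1}>\aleph_\omega$ shows that $\HCm(\aleph_{\omega+1})$ is independent of ZFC+CH. We do not know whether $\HCm(\kappa)$ can hold for all uncountable $\kappa$ at once.

The positive proofs start from a transfinite sequence of combs, each attached to earlier ones. We distribute the vertices of these combs among countably many connected sets, which become the vertices of the central ray. The difficulty is that all teeth of a later comb might fall into finitely many of these sets. We prevent this by giving each comb in advance a lower bound for the indices of the sets it may join. Bounds chosen generically or at random work. We also need many combs on which no other chosen comb depends. For this step we follow Pitz and Tietgen \cite{PitzTietgen}, who use Hajnal's free set theorem above $\aleph_1$ and an antichain in a tree of components at $\aleph_1$.

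Section~\ref{sec:preliminaries} sets up notation and comb sequences, and Section~\ref{sec:contraction} contains the contraction arguments. Section~\ref{sec:aleph1} treats $\aleph_1$, and Section~\ref{sec:grids} proves Theorem~\ref{thm:grid}. The counterexamples and the classification are in Section~\ref{sec:counterexamples}. Section~\ref{sec:subdivisions} deals with subdivisions, and Section~\ref{sec:open} lists open problems.

\section{Trees, minors, and comb sequences}\label{sec:preliminaries}

We use the notation of \cite{Diestel} for graphs and of \cite{Jech} for sets.

\subsection{Order trees and set theory}

An \emph{order tree} $T$ is a partial order with a least element, its root, in which the predecessors of each node are well ordered. We write $\hgt(t)$ for the height of $t$, $T^\alpha$ for the $\alpha$th level, $T^{<\alpha}$ for the union of the earlier levels, and $\up t=\{u:u\ge t\}$. A node is a \emph{successor} or a \emph{limit} according to its height. An \emph{$\omega_1$-tree} has height $\omega_1$ and countable levels. It is \emph{special} if it is a countable union of antichains, and \emph{semi-special} if its set of successor nodes is such a union. Semi-special $\omega_1$-trees are Aronszajn, so under $\MA_{\aleph_1}$ they are special \cite{BMR}.

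A \emph{ladder} at a limit node $t$ of an $\omega_1$-tree is an increasing sequence $(c_n(t))_{n<\omega}$ cofinal below $t$. Given ladders at all limit nodes, the \emph{ray inflation} \cite{GKMP} is the graph on $T\times\omega$ with the edges
\begin{itemize}
\item $(t,n)(t,n+1)$, for all $t$;
\item $(t,n)(s,n)$, when $t$ is a successor with immediate predecessor $s$;
\item $(t,n)(c_n(t),n)$, when $t$ is a limit.
\end{itemize}

A cardinal $\kappa$ is a \emph{precalibre of measure algebras} if, for every family $(a_\alpha)_{\alpha<\kappa}$ of non-zero elements of a probability algebra, there is a set of $\kappa$ indices on which the family is centred; see \cite{DzamonjaPlebanek}. We call $\kappa$ \emph{$\aleph_0$-inaccessible} if $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$.

\begin{theorem}[Hajnal \cite{Hajnal}]\label{thm:hajnal}
Let $\lambda<\kappa$ be infinite cardinals, let $|X|=\kappa$, and let $F(x)\subseteq X$ have size less than $\lambda$ for each $x\in X$. There is $Z\subseteq X$ of size $\kappa$ such that $y\notin F(x)$ for all distinct $x,y\in Z$.
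\end{theorem}

\subsection{Minors}

The branch sets of a minor are non-empty, disjoint and connected, and they may be infinite. Two disjoint vertex sets are \emph{adjacent} if an edge joins them. We write $N(K)$ for the set of vertices outside $K$ with a neighbour in $K$. The following observation will be used several times.
\begin{equation}\label{eq:crossing}
\text{If $B$ is connected, meets $K\cup N(K)$, and $B\not\subseteq K$, then $B$ meets $N(K)$.}
\end{equation}

\begin{definition}
Let $\mathcal L$ be a set of disjoint rays. A \emph{star model} on $\mathcal L$ is a sequence $(B_n)_{n<\omega}$ of disjoint connected vertex sets, all avoiding the rays of $\mathcal L$, such that
\begin{enumerate}
\item $B_n$ is adjacent to $B_{n+1}$ for every $n$;
\item each $L\in\mathcal L$ sends infinitely many edges to $\bigcup_nB_n$ that start at distinct vertices of $L$ and end in distinct sets $B_n$.
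\end{enumerate}
\end{definition}

Contracting the sets $B_n$ produces a star of rays with leaf set $\mathcal L$. Formally, $\HCm(\kappa)$ says that every set of $\kappa$ disjoint equivalent rays has a subset of size $\kappa$ that carries a star model.

\subsection{Comb sequences}

Let $W$ be a set of vertices and $R$ a ray avoiding $W$. A \emph{comb to $W$} with \emph{spine} $R$ is the union of $R$ and infinitely many disjoint $R$--$W$ paths. The last vertices of these paths are its \emph{teeth}, and deleting them leaves its \emph{interior}.

\begin{definition}
A \emph{comb sequence} is a transfinite sequence $(C_\alpha)_{\alpha<\lambda}$ of disjoint subgraphs such that $C_0=R_0$ is a ray and, for $\alpha>0$, the graph $C_\alpha$ is the interior of a specified comb to
\[
W_\alpha:=\bigcup_{\gamma<\alpha}V(C_\gamma).
\]
We denote the spine of this comb by $R_\alpha$ and its set of teeth by $N_\alpha$, and put $N_0=\varnothing$. The set of \emph{parents} of $\alpha$ is
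\[
p(\alpha):=\{\gamma<\alpha:N_\alpha\text{ meets }C_\gamma\}.
\]
The set $\anc(\alpha)$ of \emph{ancestors} of $\alpha$ consists of its parents, their parents, and so on. A set of non-zero indices is \emph{free} if none of its members is an ancestor of another. A non-empty set $A\subseteq\lambda$ is \emph{closed} if $p(\alpha)\subseteq A$ for all $\alpha\in A$. For closed $A$, let $G_A$ be the union of $R_0$ and the combs with index in $A$.
\end{definition}

For $\alpha>0$ the set $\anc(\alpha)$ is countable and closed. Every closed set contains $0$.

\begin{lemma}\label{lem:sequence}
\begin{enumerate}
\item If $\mathcal R$ is a set of $\kappa>\aleph_0$ disjoint equivalent rays, there is a comb sequence of length $\kappa$ with all $R_\alpha$ in $\mathcal R$.
\item If $A$ is a closed set in a comb sequence, the rays $R_\alpha$ with $\alpha\in A$ are equivalent in $G_A$.
\end{enumerate}
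\end{lemma}

\begin{proof}
(i) Choose $R_0\in\mathcal R$. At stage $\alpha$ we have $|W_\alpha|<\kappa$, so some $R_\alpha\in\mathcal R$ avoids $W_\alpha$. Take infinitely many disjoint $R_\alpha$--$R_0$ paths and stop each at its first vertex in $W_\alpha$.

(ii) Let $S$ be finite, and let $K$ be the component of $G_A-S$ that contains a tail of $R_0$. We show by induction on $\alpha\in A$ that $K$ contains all but finitely many vertices of $C_\alpha$. This is clear for $\alpha=0$. For $\alpha>0$, each $C_\gamma$ with $\gamma\in p(\alpha)$ that avoids $S$ lies in $K$, and each of the finitely many others has only finitely many vertices outside $K$. So almost all teeth of the comb lie in $K$. Hence so do almost all of its paths, and with them a tail of $R_\alpha$.
\end{proof}

\section{Contraction arguments}\label{sec:contraction}

The next lemma turns the search for a star model into a problem about functions on the index set.

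\begin{lemma}\label{lem:contraction}
Let $A$ be a closed set in a comb sequence, and let $Z$ be a set of indices outside $A$ with $p(\alpha)\subseteq A$ for all $\alpha\in Z$. Suppose that $f:A\to\omega$ is unbounded on $p(\alpha)$ whenever $\alpha\in A\cup Z$ and $p(\alpha)$ is infinite. Then $\{R_\alpha:\alpha\in Z\}$ carries a star model.
\end{lemma}

\begin{proof}
Write $R_0=x_0x_1\ldots$ and put $c(x_n)=n$. By recursion on $\alpha\in A\setminus\{0\}$ we extend the colouring $c$ to $C_\alpha$ so that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $c$ is finite-to-one on $C_\alpha$;
\item $c(v)\ge f(\alpha)$ for every $v\in C_\alpha$;
\item every $v\in C_\alpha$ is joined to $x_{c(v)}$ by a path on which $c$ is constant.
\end{enumerate}
Properties (a) and (c) also hold for $C_0$.

Let $\alpha\in A\cup Z$ be non-zero, and suppose that $C_\gamma$ is coloured for all $\gamma\in p(\alpha)$. Then $c$ is unbounded on $N_\alpha$. Indeed, if $p(\alpha)$ is finite, then some $C_\gamma$ contains infinitely many teeth and (a) applies. If $p(\alpha)$ is infinite, then (b) and the hypothesis on $f$ apply. We can therefore choose paths $P_0,P_1,\ldots$ of the comb whose first vertices $y_0,y_1,\ldots$ occur in this order on $R_\alpha$ and whose teeth have colours $n_0<n_1<\cdots$. If $\alpha\in A$, we also require $n_0\ge f(\alpha)$.

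Suppose that $\alpha\in A$. Cut $R_\alpha$ into consecutive finite subpaths $Q_0,Q_1,\ldots$ such that $Q_j$ ends in $y_j$. Give colour $n_j$ to $Q_j$ and to the inner vertices of all paths of the comb that start on $Q_j$. These vertices form a finite connected set adjacent to the tooth of $P_j$. So (a)--(c) hold.

When the recursion is complete, consider each $\alpha\in Z$. Give colour $n_j$ to the inner vertices of $P_j$, and leave the rest of $C_\alpha$ uncoloured. The sets $B_n=c^{-1}(n)$ are disjoint and connected, and $x_n\in B_n$. They avoid $R_\alpha$ for every $\alpha\in Z$, and the vertex $y_j$ of $R_\alpha$ has a neighbour in $B_{n_j}$. Hence they form a star model.
\end{proof}

We use the lemma in two situations. If $A$ is countable, any injective $f$ will do. If $Z$ is free, we may take $A=\bigcup_{\alpha\in Z}\anc(\alpha)$, and it remains to find $f$.

\begin{remark}\label{rem:ray-graphs}
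A connected ray graph on $\kappa>\aleph_0$ rays has a $\kappa$-star of rays as a minor. To see this, list the vertices of a rooted spanning tree of the ray graph so that parents precede their children. This gives a comb sequence in which every $p(\alpha)$ has at most one element and every $\anc(\alpha)$ is finite. Theorem~\ref{thm:hajnal} provides a free set of size $\kappa$, and the condition on $f$ in Lemma~\ref{lem:contraction} is void.
\end{remark}

The step from stars to the grid depends on the following statement.
\begin{itemize}[leftmargin=4em]
\item[$\Sigma(\kappa)$:] For every family $(M_\alpha)_{\alpha<\kappa}$ of infinite subsets of $\omega$ there is $h:\omega\to\omega$ such that $h[M_\alpha]=\omega$ for $\kappa$ many $\alpha$.
\end{itemize}

\begin{proposition}\label{prop:star-to-grid}
For uncountable $\kappa$, the statement $\GT(\kappa)$ is equivalent to the conjunction of $\HCm(\kappa)$ and $\Sigma(\kappa)$.
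\end{proposition}

\begin{proof}
Assume $\HCm(\kappa)$ and $\Sigma(\kappa)$. After contracting a star model, we have a ray $x_0x_1\ldots$ and $\kappa$ leaf rays from $\mathcal R$, each joined to it by an infinite matching. Set aside distinct leaves $L_0,L_1,\ldots$. Cut $x_0x_1\ldots$ into consecutive finite subpaths $I_0,I_1,\ldots$ such that $I_m$ is adjacent to each of $L_0,\ldots,L_m$.

For every other leaf $L$, let $M_L$ be the infinite set of those $m$ for which an edge of the matching of $L$ ends in $I_m$. By $\Sigma(\kappa)$ there is $h$ with $h[M_L]=\omega$ for $\kappa$ many leaves $L$; call these leaves good. Composing $h$ with a map that takes every value infinitely often, we may assume that $h$ takes every value infinitely often on $M_L$ for each good $L$. This remains true if we redefine $h(m)=0$ whenever $h(m)>m$. Now the sets
\[
D_n:=V(L_n)\cup\bigcup_{h(m)=n}V(I_m)
\]
are disjoint and connected. For each $n$, every good leaf has infinitely many vertices with a neighbour in $D_n$. So it can be cut into consecutive finite subpaths of which the $n$th is adjacent to $D_n$. Choose one good leaf and add its $n$th subpath to $D_n$, for every $n$. Then consecutive sets $D_n$ are adjacent, and with the subpaths of the other good leaves they form the required $\Gamma_\kappa$ minor.

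Conversely, assume $\GT(\kappa)$. The branch sets $B_n$ of the central ray of the grid form a star model, so $\HCm(\kappa)$ holds. Given $(M_\alpha)_{\alpha<\kappa}$, take a ray $x_0x_1\ldots$ and new rays $L_\alpha$, and match $L_\alpha$ to $\{x_i:i\in M_\alpha\}$. Apply $\GT(\kappa)$ to the rays $L_\alpha$. For $\kappa$ many $\alpha$, every $B_n$ avoids $L_\alpha$ and is adjacent to it, and so contains some $x_i$ with $i\in M_\alpha$. Put $h(i)=n$ if $x_i\in B_n$, and $h(i)=0$ if there is no such $n$.
\end{proof}

\begin{remark}\label{rem:sigma}
If $\cf\kappa>2^{\aleph_0}$, then $\kappa$ of the sets $M_\alpha$ coincide. So $\Sigma(\kappa)$ holds, and $\GT(\kappa)$ is equivalent to $\HCm(\kappa)$. On the other hand, CH refutes $\Sigma(\aleph_1)$. List $\omega^\omega$ as $(h_\xi)_{\xi<\omega_1}$, and choose $M_\alpha$ so that each $h_\xi$ with $\xi<\alpha$ has eventually constant parity on $M_\alpha$. Then $h_\xi[M_\alpha]\ne\omega$ for all $\alpha>\xi$.
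\end{remark}

\section{Ends of degree \texorpdfstring{$\aleph_1$}{aleph1} and semi-special trees}\label{sec:aleph1}

Theorem~\ref{thm:hajnal} gives no free sets in comb sequences of length $\omega_1$, so we study the components that remain when an initial segment is deleted. Pitz and Tietgen \cite[Sections~4 and~5]{PitzTietgen} carried out such an analysis for a normal partition tree and found an uncountable antichain. Kurkofka and Pitz \cite{KurkofkaPitz} showed that finite adhesion makes a tree semi-special. We need both conclusions for comb sequences and give a direct proof. The first lemma is related to the paracompactness of end spaces \cite{KMP}.

\begin{lemma}\label{lem:regions}
Let $\mathcal D$ be a family of connected vertex sets with finite neighbourhoods in a graph $H$. Either $\mathcal D$ has uncountably many pairwise disjoint members, or countably many of its members cover $\bigcup\mathcal D$.
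\end{lemma}

\begin{proof}
Suppose that the second alternative fails. Choose $D_\xi\in\mathcal D$ and $v_\xi\in D_\xi\setminus\bigcup_{\eta<\xi}D_\eta$ for $\xi<\omega_1$. We repeatedly pass to uncountable subsequences. First we may assume that the sets $N(D_\xi)$ form a $\Delta$-system. Its root avoids every $D_\xi$, so after deleting the root from $H$ we may assume that the sets $N(D_\xi)$ are disjoint. If the $D_\xi$ meet uncountably many components of $H$, we are done. So we may assume that $H$ is connected.

Fix a vertex $z$. If $z\in D_\eta$ for infinitely many $\eta$, choose $\xi$ above infinitely many of them. A $z$--$v_\xi$ path would then meet infinitely many of the disjoint sets $N(D_\eta)$, which is impossible. So we may assume that no $D_\eta$ contains $z$.

For each $\eta$ choose a finite connected set $Y_\eta\supseteq N(D_\eta)\cup\{z\}$. A countable set meets only countably many $N(D_\xi)$, so we may assume that $Y_\eta\cap N(D_\xi)=\varnothing$ whenever $\eta<\xi$. Since $Y_\eta$ is connected and contains $z\notin D_\xi$, it avoids $D_\xi$. Thus $D_\xi$ is a connected set that avoids $N(D_\eta)$ and contains $v_\xi\notin D_\eta$. Hence $D_\xi\cap D_\eta=\varnothing$.
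\end{proof}

\begin{proposition}\label{prop:tree}
Let $(C_\alpha)_{\alpha<\omega_1}$ be a comb sequence in which no uncountable set of spines carries a star model. There are a semi-special $\omega_1$-tree $T$ and a map $\tau:\omega_1\to T$ such that
\begin{enumerate}
\item $\tau$ has countable fibres;
\item $\tau(\beta)\le\tau(\alpha)$ whenever $\beta\in p(\alpha)$;
\item for every $s\in T$ there is $\alpha$ with $s\le\tau(\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in the connected graph $G=G_{\omega_1}$, in which all spines are equivalent by Lemma~\ref{lem:sequence}. In this proof all ordinals are countable, and the spine of every comb is one of the rays $R_\alpha$.

\smallskip
\noindent\emph{Step 1: for each $\gamma\ge1$ there is $\gamma'>\gamma$ such that the interior of every comb to $W_\gamma$ meets $W_{\gamma'}$.}
Otherwise we can recursively choose $\aleph_1$ combs to $W_\gamma$ with disjoint interiors. Appending them to $(C_\beta)_{\beta<\gamma}$ gives a new comb sequence. Lemma~\ref{lem:contraction}, applied with the countable closed set $A=\gamma$, yields a star model on their spines, contrary to our assumption.

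For $\alpha\ge\gamma\ge1$, the ray $R_\alpha$ is the spine of a comb to $W_\gamma$, since it is equivalent to $R_0$. Every component of $G-W_\gamma$ contains some $C_\alpha$, and hence the interior of such a comb. So every component has infinitely many neighbours and meets $W_{\gamma'}$. In particular, there are only countably many components.

\smallskip
\noindent\emph{Step 2: for each $\gamma\ge1$ there is $\gamma^*>\gamma$ such that every component of $G-W_{\gamma^*}$ has only finitely many neighbours in $W_\gamma$.}
Put $H=G-W_{\gamma'}$. For $\alpha\ge\gamma'$, take a maximal set of disjoint $R_\alpha$--$W_{\gamma'}$ paths that end in $W_\gamma$. By Step~1 this set is finite. Let $S_\alpha$ be the set of vertices on its paths, and let $D_\alpha$ be the component of $H-S_\alpha$ that contains a tail of $R_\alpha$. Then $D_\alpha$ has finite neighbourhood in $H$. By maximality, all its neighbours in $W_\gamma$ lie in $S_\alpha$.

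Suppose that uncountably many $D_\alpha$ are pairwise disjoint. For one of them, $R_\alpha\cup D_\alpha$ avoids the countable set $W_{(\gamma')'}$. Take a comb to $W_{\gamma'}$ with spine $R_\alpha$, and discard the finitely many paths that meet $S_\alpha$ or start outside $D_\alpha$. The interior of the remaining comb lies in $R_\alpha\cup D_\alpha$. This contradicts Step~1 for $\gamma'$.

By Lemma~\ref{lem:regions}, there is a countable set $J$ such that the sets $D_\alpha$ with $\alpha\in J$ cover all the others. Choose $\gamma^*\ge\gamma'$ with $S_\alpha\subseteq W_{\gamma^*}$ for all $\alpha\in J$. A component $K$ of $G-W_{\gamma^*}$ contains some $R_\beta$, so it meets $D_\beta$, and hence it meets $D_\alpha$ for some $\alpha\in J$. As $K$ avoids $W_{\gamma'}\cup S_\alpha$, we have $K\subseteq D_\alpha$. Therefore $N(K)\cap W_\gamma\subseteq S_\alpha$.

\smallskip
\noindent\emph{Step 3: the tree and the map.}
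Define a continuous sequence $(\gamma_\xi)_{\xi<\omega_1}$ by $\gamma_0=0$, $\gamma_1=1$ and $\gamma_{\xi+1}=\gamma_\xi^*$ for $\xi\ge1$. Put $U_\xi=W_{\gamma_\xi}$. Let $T$ consist of the pairs $(\xi,K)$ in which $K$ is a component of $G-U_\xi$, and put $(\eta,L)\le(\xi,K)$ if $\eta\le\xi$ and $L\supseteq K$. By Step~1, $T$ is an $\omega_1$-tree, and $(\xi,K)$ has height $\xi$.

For $\gamma_\xi\le\alpha<\gamma_{\xi+1}$, let $\tau(\alpha)=(\xi,K)$, where $K$ is the component containing $C_\alpha$. Property (i) is clear. For (ii), let $\tau(\beta)=(\eta,L)$. Then $\eta\le\xi$, and $C_\alpha$ avoids $U_\eta$ and is adjacent to $C_\beta\subseteq L$. So $C_\alpha\subseteq L$, and hence $K\subseteq L$. For (iii), given $s=(\eta,L)$, take any $\alpha$ with $C_\alpha\subseteq L$.

\smallskip
\noindent\emph{Step 4: $T$ is semi-special.}
Let $t=(\xi+1,K)$ be a successor node. By Step~2, the set $N(K)\cap U_\xi$ is finite. Let $r(t)\le\xi$ be least such that $U_{r(t)}$ contains this set. By continuity, $r(t)$ is zero or a successor ordinal. Let $t^-<t$ be the node of height $r(t)$ below $t$.

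We claim that the number $m(t)$ of successor nodes $s<t$ with $r(s)=r(t)$ is finite. Otherwise there is an increasing sequence $s_k=(\xi_k+1,K_k)$ of such nodes. Put $\zeta=\sup_k\xi_k$, and let $(\zeta,L)$ be the node of height $\zeta$ below $t$. Each neighbour of $L$ lies in some $U_{\xi_k}$ and is then a neighbour of $K_k$. So it lies in $U_{r(t)}\subseteq U_{\xi_0}$. Thus $N(L)$ is contained in the finite set $N(K_0)\cap U_{\xi_0}$, contrary to Step~1.

Assign the empty sequence to the root as its code, and recursively let the code of a successor node $t$ be the code of $t^-$ followed by $m(t)$. Suppose that $s<t$ have the same code, with $t$ of least possible height. Both are successor nodes. The nodes $s^-$ and $t^-$ lie below $t$ and have the same code, so $s^-=t^-$ by minimality. Then $r(s)=r(t)$, which gives $m(s)<m(t)$, a contradiction. So the nodes with a given code form an antichain, and there are only countably many codes.
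\end{proof}

\begin{corollary}\label{cor:free}
Let $\kappa$ be uncountable. In a comb sequence of length $\kappa$, either some $\kappa$ spines carry a star model, or there is a free set of size $\kappa$.
\end{corollary}

\begin{proof}
For $\kappa>\aleph_1$, apply Theorem~\ref{thm:hajnal} to $\alpha\mapsto\anc(\alpha)$. For $\kappa=\aleph_1$, we may take $T$ and $\tau$ from Proposition~\ref{prop:tree}. Being semi-special, $T$ has an uncountable antichain. For each $s$ in it choose $\alpha_s$ with $s\le\tau(\alpha_s)$. The nodes $\tau(\alpha_s)$ are pairwise incomparable, so the indices $\alpha_s$ form a free set by (ii).
\end{proof}

\begin{theorem}\label{thm:special}
If every semi-special $\omega_1$-tree is special, then $\HCm(\aleph_1)$ holds.
\end{theorem}

\begin{proof}
Suppose that a set of $\aleph_1$ disjoint equivalent rays is a counterexample. Take a comb sequence from Lemma~\ref{lem:sequence}, then $T$ and $\tau$ from Proposition~\ref{prop:tree}, and an uncountable free set $Z$ from Corollary~\ref{cor:free}. As $T$ is special, there is $g:T\to\omega$ that is injective on chains. Choose $j:\omega_1\to\omega$ injective on every fibre of $\tau$, and put
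\[
f(\beta)=g(\tau(\beta))+j(\beta).
\]
Each $\tau[p(\alpha)]$ is a chain, so $f$ is finite-to-one on each $p(\alpha)$. Lemma~\ref{lem:contraction} gives a star model on $\{R_\alpha:\alpha\in Z\}$, a contradiction.
\end{proof}

\section{Grid theorems}\label{sec:grids}

All three cases of our main theorem pass through one combinatorial principle.
\begin{itemize}[leftmargin=4em]
\item[$\mathrm P(\kappa)$:] If $\mathcal M_\alpha$ is a countable family of countably infinite subsets of $\kappa$ for each $\alpha<\kappa$, then there is $f:\kappa\to\omega$ such that, for $\kappa$ many $\alpha$, we have $f[M]=\omega$ for all $M\in\mathcal M_\alpha$.
\end{itemize}

\begin{proposition}\label{prop:P}
For uncountable $\kappa$, the principle $\mathrm P(\kappa)$ implies $\GT(\kappa)$.
\end{proposition}

\begin{proof}
Clearly $\mathrm P(\kappa)$ implies $\Sigma(\kappa)$. By Proposition~\ref{prop:star-to-grid} it remains to prove $\HCm(\kappa)$. Take a comb sequence of length $\kappa$ with spines among the given rays. By Corollary~\ref{cor:free} we may assume that it has a free set $Z$ of size $\kappa$. For $\alpha\in Z$ put
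\[
\mathcal M_\alpha=\{p(\beta):\beta\in\anc(\alpha)\cup\{\alpha\}\text{ and }p(\beta)\text{ is infinite}\}.
\]
By $\mathrm P(\kappa)$ there are $f$ and a set $Z'\subseteq Z$ of size $\kappa$ such that $f$ is unbounded on every member of $\bigcup_{\alpha\in Z'}\mathcal M_\alpha$. Apply Lemma~\ref{lem:contraction} to $Z'$ and $A=\bigcup_{\alpha\in Z'}\anc(\alpha)$.
\end{proof}

The cardinal arithmetic in case (i) below is familiar from the study of calibres \cite{ArgyrosTsarpalias,DzamonjaPlebanek}.

\begin{theorem}\label{thm:grid}
Let $\kappa$ be an uncountable cardinal. Each of the following implies $\GT(\kappa)$.
\begin{enumerate}
\item $\kappa>2^{\aleph_0}$ is regular, and no singular strong limit cardinal $\mu$ of countable cofinality satisfies $\mu<\kappa\le2^\mu$.
\item $\MA_\kappa$ holds.
\item $\kappa$ is a precalibre of measure algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
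We verify $\mathrm P(\kappa)$. Let the families $\mathcal M_\alpha$ be given.

(i) For each $\alpha$, a diagonal construction gives $f_\alpha:\bigcup\mathcal M_\alpha\to\omega$ that maps every member of $\mathcal M_\alpha$ onto $\omega$. It suffices to find a common extension of $\kappa$ of these countable functions.

If $\kappa$ is $\aleph_0$-inaccessible, then $\kappa$ of their domains form a $\Delta$-system. Since $2^{\aleph_0}<\kappa$, among the corresponding functions there are $\kappa$ that agree on its root, and these have a common extension.

Otherwise let $\mu<\kappa$ be least with $\mu^{\aleph_0}\ge\kappa$. Then $\mu>2^{\aleph_0}$, and minimality gives $\theta^{\aleph_0}<\mu$ for all $\theta<\mu$. As $\mu^{\aleph_0}>\mu$, it follows that $\cf\mu=\omega$. Since $\mu<\kappa\le2^\mu$, the cardinal $\mu$ is not a strong limit. So there is an infinite $\theta<\mu$ with $2^\theta\ge\mu$, and we may assume that $\theta^{\aleph_0}=\theta$. Then $2^\theta\ge\mu^{\aleph_0}\ge\kappa$.

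We now use the argument of Engelking and Kar{\l}owicz \cite{EngelkingKarlowicz}. Identify $\kappa$ with a subset of $\{0,1\}^\theta$. Consider the functions $x\mapsto g(x\restr a)$, where $a\subseteq\theta$ is countable and $g:\{0,1\}^a\to\omega$ vanishes outside a countable set. There are at most $\theta$ of them. Each $f_\alpha$ extends to one of them, because some countable $a$ separates the points of its domain. As $\theta<\kappa$ and $\kappa$ is regular, one of them extends $\kappa$ of the $f_\alpha$.

(ii) The finite partial functions from $\kappa$ to $\omega$ form a ccc poset. For each $M\in\bigcup_\alpha\mathcal M_\alpha$ and $n<\omega$, the conditions that take the value $n$ on $M$ are dense. A filter meeting these at most $\kappa$ dense sets gives a partial function, and any total extension of it works for all $\alpha$.

(iii) Give $X=\{0,1\}^{\kappa\times\omega}$ its usual product measure. For $x\in X$, let $f_x(\gamma)$ be the least $n$ with $x(\gamma,n)=1$, or $0$ if there is none. The values $f_x(\gamma)$ are independent and identically distributed, and each $n$ occurs with positive probability. Hence
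\[
E_\alpha=\{x\in X:f_x[M]=\omega\text{ for all }M\in\mathcal M_\alpha\}
\]
has measure one. It depends on countably many coordinates and contains a compact set $K_\alpha$ of positive measure. By hypothesis, for some set of $\kappa$ indices all finite intersections of the sets $K_\alpha$ have positive measure. By compactness these sets have a common point $x$, and $f_x$ is as required.
\end{proof}

\begin{corollary}\label{cor:MA}
Assume $\MA_{\aleph_1}$. A graph has an end of uncountable degree if and only if it has $\Gamma_{\aleph_1}$ as a minor.
\end{corollary}

\begin{proof}
The forward implication follows from $\GT(\aleph_1)$. Conversely, given the minor, each leaf ray of $\Gamma_{\aleph_1}$ yields a ray of the graph that runs through its branch sets in order. These rays are disjoint. Any two of them are joined by a path inside the union of their $n$th branch sets and the $n$th central branch set, and these paths are disjoint for different $n$. So the rays are equivalent.
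\end{proof}

For the classification we need two more positive results. They adapt the arguments for $\HC$ in \cite{GKMP,Fernandes}.

\begin{proposition}\label{prop:singular}
\begin{enumerate}
\item $\HCm(\aleph_n)$ holds for $2\le n<\omega$.
\item Let $\kappa$ be singular and $\aleph_0$-inaccessible. If $\cf\kappa=\omega$, or if $\cf\kappa>\omega$ and $\HCm(\cf\kappa)$ holds, then $\HCm(\kappa)$ holds.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts, take a comb sequence of the appropriate length with spines among the given rays.

(i) If $\cf\alpha=\omega_1$, then $\anc(\alpha)$ is bounded in $\alpha$. By Fodor's lemma there is $\gamma<\omega_n$ with $\anc(\alpha)\subseteq\gamma$ for $\aleph_n$ many $\alpha>\gamma$. The countable subsets of $\gamma$ have a cofinal subfamily of size at most $\aleph_{n-1}$. So there is a set $Z$ of $\aleph_n$ such indices for which $A=\bigcup_{\alpha\in Z}\anc(\alpha)$ is countable. Apply Lemma~\ref{lem:contraction}.

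(ii) Put $\sigma=\cf\kappa$. Choose an increasing sequence $(\kappa_i)_{i<\sigma}$ cofinal in $\kappa$ of cardinals greater than $\sigma$, each of the form $(\lambda^{\aleph_0})^+$ with $\lambda$ infinite. For $\gamma<\kappa_i$, the set $W_\gamma$ has fewer than $\kappa_i$ countable subsets. So Fodor's lemma, again applied to ordinals of cofinality $\omega_1$, gives a set $Z_i\subseteq\kappa_i$ of size $\kappa_i$ on which $N_\alpha$ has a constant value $M_i$. Let $A$ be the least closed set that contains $p(\alpha)$ for all $\alpha\in\bigcup_iZ_i$. Then $|A|\le\sigma$, so we may assume that every $Z_i$ avoids $A$. If $\sigma=\omega$, Lemma~\ref{lem:contraction} applies to $A$ and $\bigcup_iZ_i$.

Suppose that $\sigma>\omega$. Choose distinct $\alpha_i\in Z_i$, and put $A'=A\cup\{\alpha_i:i<\sigma\}$. By Lemma~\ref{lem:sequence} and $\HCm(\sigma)$, the graph $G_{A'}$ contains a star model $(B_n)$ on $\{R_{\alpha_i}:i\in J\}$ for some $J$ of size $\sigma$. Discarding countably many indices, we may assume that no $C_{\alpha_i}$ with $i\in J$ contains a whole set $B_n$. The neighbourhood of $C_{\alpha_i}$ in $G_{A'}$ is $M_i$. So by \eqref{eq:crossing}, the set $M_i$ meets infinitely many $B_n$ for each $i\in J$.

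For each $\alpha\in\bigcup_{i\in J}Z_i\setminus A'$, choose infinitely many paths of its comb that end in distinct sets $B_n$, and add the inner vertices of each path to the set in which it ends. The result is a star model on $\kappa$ spines.
\end{proof}

\section{Ends without star minors}\label{sec:counterexamples}

An \emph{$(\aleph_0,\kappa)$-minor} consists of disjoint connected sets $B_n$ ($n<\omega$) and $L_i$ ($i<\kappa$) such that every $L_i$ is adjacent to infinitely many $B_n$. A graph with a $\kappa$-star of rays as a minor has an $(\aleph_0,\kappa)$-minor. By Remark~\ref{rem:ray-graphs}, a graph without one has no connected ray graph on $\kappa$ rays in any of its minors, however the rays are chosen.

Throughout this section, $(\kappa_\alpha)_{\alpha<\cf\kappa}$ is a non-decreasing sequence of non-zero cardinals below $\kappa$ with sum $\kappa$. For regular $\kappa$ we take $\kappa_\alpha=1$.

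\subsection{Cofinality \texorpdfstring{$\aleph_1$}{aleph1}}

We build a tree with sets that play the role of ladders and that no colouring can split. The idea of guessing a colouring and attaching new vertices to one colour class goes back to Hajnal and M\'at\'e \cite{HajnalMate}. Here a whole level must be defeated at once.

\begin{lemma}\label{lem:diamond}
Assume $\dia$. There are an $\omega_1$-tree $T$ and sets $A(t)\subseteq\{s:s<t\}$, for $t\in T$, such that
\begin{enumerate}
\item if $s<t$, then every element of $A(t)$ below $s$ belongs to $A(s)$;
\item $A(t)$ is infinite for every limit node $t$;
\item for every $c:T\to\omega$ there are unboundedly many limit ordinals $\delta$ such that $c[A(t)]$ is finite for all $t\in T^\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build $T$ level by level, with $T^\alpha\subseteq\{\alpha\}\times\omega$. By $\dia$, fix functions $c_\delta:\delta\times\omega\to\omega$ such that every $c:\omega_1\times\omega\to\omega$ extends $c_\delta$ for stationarily many $\delta$.

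A \emph{condition} is a pair $q=(t,F)$ with $F$ a finite subset of $A(t)\cup\{t\}$. Its height is that of $t$. A node $w$ \emph{realises} $q$ if $w>t$ and $F\subseteq A(w)$. A condition $(t',F')$ \emph{extends} $q$ if $t'$ realises $q$ and $F\subseteq F'$. A node that realises an extension of $q$ also realises $q$, so extension is transitive. In addition to (i) and (ii), we maintain that
\begin{equation}\label{eq:realise}
\text{every condition is realised on every level above its height.}
\end{equation}
Start with a root $t$ and $A(t)=\varnothing$. Given $T^\alpha$, add for each condition $(t,F)$ of height $\alpha$ an immediate successor $w$ of $t$ with $A(w)=F$. This preserves (i) and \eqref{eq:realise}.

Let $\delta$ be a limit, and fix a sequence $(\delta_k)$ cofinal in $\delta$. In this step all conditions have height below $\delta$. Say that $q$ \emph{excludes} $n$ if no $w\in T^{<\delta}$ with $c_\delta(w)=n$ realises $q$. For each condition $q$ we choose a sequence $q=q_0,q_1,\ldots$ of successive extensions $q_k=(t_k,F_k)$ as follows.

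\smallskip
\noindent\emph{Case 1: there are an extension $q'$ of $q$ and $n<\omega$ such that no extension of $q'$ excludes $n$.}
Put $q_1=q'$. Given $q_k$ with $k\ge1$, use \eqref{eq:realise} to find an extension $(t',F_k)$ of height above $\delta_k$. It is realised by some $w\in T^{<\delta}$ with $c_\delta(w)=n$. Put $q_{k+1}=(w,F_k\cup\{w\})$.

\smallskip
\noindent\emph{Case 2: otherwise.}
Given $q_k$, use \eqref{eq:realise} to find an extension $(t',F_k\cup\{t'\})$ of height above $\delta_k$. Let $q_{k+1}$ be an extension of this condition that excludes $k$.

\smallskip
In either case the heights of the $t_k$ are cofinal in $\delta$, and $\bigcup_kF_k$ is infinite. Add a new node $w_q$ to $T^\delta$ above all the $t_k$, and put $A(w_q)=\bigcup_kF_k$. Then $w_q$ realises every $q_k$, which gives \eqref{eq:realise}. To check (i), let $a<s<w_q$ with $a\in F_k$, and choose $l>k$ with $t_l>s$. Then $a\in A(t_l)$, and hence $a\in A(s)$. This completes the construction.

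Let $c:T\to\omega$. For club many limit ordinals $\delta$, whenever a condition of height below $\delta$ is realised by a node of some colour, it is realised by a node of that colour in $T^{<\delta}$. Take such a $\delta$ at which $c_\delta$ agrees with $c$ on $T^{<\delta}$. Suppose that Case~2 applied to some $q$ at stage $\delta$, and put $n=c(w_q)$. Since $w_q$ realises $q_{n+1}$, so does a node of colour $n$ in $T^{<\delta}$. But $q_{n+1}$ excludes $n$. Hence Case~1 applied to every $q$, and $c$ is constant on $A(w_q)\setminus F_1$. This proves (iii).
\end{proof}

\begin{theorem}\label{thm:diamond}
Assume $\dia$, and let $\cf\kappa=\aleph_1$. There is a graph with an end of degree $\kappa$ and no $(\aleph_0,\kappa)$-minor.
\end{theorem}

\begin{proof}
Take $T$ and the sets $A(t)$ from Lemma~\ref{lem:diamond}. For $t\in T$, let $R_t$ be the ray $(t,0)(t,1)\ldots$. If $t$ is a successor with immediate predecessor $s$, add the edges $(t,n)(s,n)$. If $t$ is a limit, list $A(t)$ without repetition as $(a_n)_{n<\omega}$ and add the edges $(t,n)(a_n,0)$. Finally, for each $t$ add $\kappa_{\hgt(t)}$ new rays, each joined to $R_t$ by a perfect matching. The resulting graph $G$ has $\kappa$ vertices. Its specified rays can be listed as a comb sequence, so by Lemma~\ref{lem:sequence} they lie in one end, which has degree $\kappa$.

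Let $K_t$ consist of the rays $R_u$ with $u\ge t$ and the new rays attached to them. For a limit node $t$, property (i) gives
\[
N(K_t)\subseteq A(t)\times\{0\}.
\]
Suppose that $(B_n)$ and $(L_i)$ form an $(\aleph_0,\kappa)$-minor. Put $c(t)=n$ if $(t,0)\in B_n$, and $c(t)=0$ if there is no such $n$. Choose $\delta$ as in (iii), so large that every $B_n$ meets
\[
X:=V(G)\setminus\bigcup_{t\in T^\delta}K_t.
\]
As $|X|<\kappa$, some $L_i$ avoids $X$. No edge joins two of the sets $K_t$ with $t\in T^\delta$, so $L_i$ lies in one of them. By \eqref{eq:crossing}, every $B_n$ adjacent to $L_i$ meets $N(K_t)$, and so $n\in c[A(t)]$. This set is finite, a contradiction.
\end{proof}

\begin{remark}
Every ray inflation of a special $\omega_1$-tree has $\Gamma_{\aleph_1}$ as a minor. Indeed, let $Z$ be an uncountable antichain of successor nodes, and contract the connected sets $\{(s,n):s<z\text{ for some }z\in Z\}$. So for $\kappa=\aleph_1$, the graph of Theorem~\ref{thm:diamond} has no such inflation as a minor. The example in \cite[Section~6]{AFM} excludes them as subgraphs and uses $\dia^*$.
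\end{remark}

\subsection{Successors of strong limit cardinals}

The examples for $\mu^+$ in \cite{GKMP} come from trees with tops. We replace the nodes of such a tree by countable separators, which can be chosen monochromatic.

\begin{theorem}\label{thm:strong-limit}
Let $\mu$ be a singular strong limit cardinal of countable cofinality with $2^\mu=\mu^+$, and let $\cf\kappa=\mu^+$. There is a graph with an end of degree $\kappa$ and no $(\aleph_0,\kappa)$-minor.
\end{theorem}

\begin{proof}
Choose an increasing sequence of infinite cardinals $\theta_n$ with supremum $\mu$, and put $\lambda_n=(2^{\theta_n})^+<\mu$. A \emph{string} of length $n$ is a sequence $s=(D_0,\ldots,D_{n-1})$ in which each $D_j$ is a countably infinite subset of $\lambda_j$. For a non-empty string $s=r^\frown D$ put
\[
X_s=\{r\}\times D,\qquad x_s=(r,\min D).
\]
Let $H$ have as vertices the pairs $(s,\xi)$ in which $s$ is a string of some length $n$ and $\xi<\lambda_n$. Make $\{\varnothing\}\times\lambda_0$ complete, and for $s\ne\varnothing$ join every vertex $(s,\xi)$ to all of $X_s$. Then $|H|=\mu$. After the deletion of finitely many vertices, every vertex still has a path down to $\{\varnothing\}\times\lambda_0$, so $H$ remains connected. For $s\ne\varnothing$, the set $K_s=\{(s',\xi)\in V(H):s'\supseteq s\}$ has neighbourhood $X_s$ in $H$.

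Since $2^\mu=\mu^+$, we can list as $(c_\beta,Y_\beta)_{\beta<\mu^+}$ all pairs of a function $V(H)\to\omega$ and a countable subset of $V(H)$. For each $\alpha<\mu^+$, write $\alpha=\bigcup_nJ^\alpha_n$ with $|J^\alpha_n|\le\theta_n$. We choose a sequence $b_\alpha=(D_0,D_1,\ldots)$ whose initial segments are strings such that, for every $n$ and $s=b_\alpha\restr(n+1)$,
\begin{equation}\label{eq:defeat}
c_\beta\text{ is constant on }X_s\quad\text{and}\quad K_s\cap Y_\beta=\varnothing\qquad(\beta\in J_n^\alpha).
\end{equation}
Suppose that $r=b_\alpha\restr n$ is given. There are at most $2^{\theta_n}$ vectors $(c_\beta(r,\xi))_{\beta\in J_n^\alpha}$, so one of them occurs for all $\xi$ in a set $E\subseteq\lambda_n$ of size $\lambda_n$. The sets $K_{r^\frown D}$, for countably infinite $D\subseteq E$, are pairwise disjoint, and at most $\theta_n$ of them meet $\bigcup_{\beta\in J_n^\alpha}Y_\beta$. So a suitable $D_n\subseteq E$ exists.

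Obtain $G$ from $H$ by adding, for each $\alpha<\mu^+$, a set of $\kappa_\alpha$ new rays $y_0y_1\ldots$ with $y_n$ adjacent to $x_{b_\alpha\restr(n+1)}$. Call them the \emph{tops} of index $\alpha$. No finite set separates two tops, and $|G|=\kappa$, so the tops lie in an end of degree $\kappa$. Let $\widehat K_s$ be the union of $K_s$ and all tops whose index $\alpha$ satisfies $s\subseteq b_\alpha$. No other top has a neighbour in $K_s$, so
\begin{equation}\label{eq:boundary}
N(\widehat K_s)\subseteq X_s\cup\{x_{s\restr j}:1\le j\le|s|\}.
\end{equation}

Suppose that $(B_m)$ and $(L_i)$ form an $(\aleph_0,\kappa)$-minor. For $v\in V(H)$, put $c(v)=m$ if $v\in B_m$, and $c(v)=0$ if there is no such $m$. Let $Y$ consist of one vertex from each non-empty set $B_m\cap V(H)$, and let $(c,Y)=(c_\beta,Y_\beta)$. Fewer than $\kappa$ vertices lie in $H$, in a top of index at most $\beta$, or in a top that contains a whole set $B_m$. Some $L_i$ avoids all these vertices, and hence lies in a single top, of index $\alpha>\beta$. Choose $n$ with $\beta\in J_n^\alpha$, and put $s=b_\alpha\restr(n+1)$.

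Let $B_m$ be adjacent to $L_i$. It is not contained in the top that contains $L_i$, so it meets $H$ and therefore $Y$. By \eqref{eq:defeat}, it is not contained in $\widehat K_s$. By \eqref{eq:crossing}, it meets $N(\widehat K_s)$. But $c$ takes only finitely many values on this set, by \eqref{eq:defeat} and \eqref{eq:boundary}. So $L_i$ is adjacent to only finitely many $B_m$, a contradiction.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:classification}
Assume \textup{SCH} and $2^{\aleph_0}<\aleph_\omega$, and let $\kappa$ be uncountable.
\begin{enumerate}
\item If $\cf\kappa\ne\aleph_1$, then $\HCm(\kappa)$ fails if and only if $\cf\kappa$ is the successor of a singular strong limit cardinal of countable cofinality.
\item If $\cf\kappa=\aleph_1$, then $\HCm(\kappa)$ holds if every semi-special $\omega_1$-tree is special, and it fails under $\dia$.
\end{enumerate}
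\end{theorem}

\begin{proof}
By SCH, we have $\lambda^{\aleph_0}\le\lambda^+$ for all $\lambda\ge2^{\aleph_0}$, and $2^\mu=\mu^+$ for every singular strong limit $\mu$ \cite[Theorem~5.22]{Jech}. The negative assertions follow from Theorems~\ref{thm:diamond} and~\ref{thm:strong-limit}.

For regular $\kappa$, the positive assertions follow from Theorem~\ref{thm:special} if $\kappa=\aleph_1$, from Proposition~\ref{prop:singular}(i) if $\aleph_1<\kappa<\aleph_\omega$, and from Theorem~\ref{thm:grid}(i) if $\kappa>\aleph_\omega$. Every singular cardinal is $\aleph_0$-inaccessible under our assumptions, so Proposition~\ref{prop:singular}(ii) covers the remaining cases.
\end{proof}

By Remark~\ref{rem:sigma}, the same classification holds for $\GT(\kappa)$ whenever $\cf\kappa>2^{\aleph_0}$.

\section{Subdivisions}\label{sec:subdivisions}

Diestel and Leader \cite{DiestelLeader} showed that a special Aronszajn tree $T$ carries ladders with the following property; see also \cite[Proposition~6.4]{GKMP} and \cite[Section~2]{AFM}.
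\begin{itemize}[leftmargin=3em]
\item[$(\star)$] For every limit node $t$ there is a finite set $S_t$ such that, for every limit node $u>t$, all terms of the ladder at $u$ that lie below $t$ belong to $S_t$.
\end{itemize}
This property survives when the ladders are replaced by subsequences. We combine this with the method of \cite{AFM} of comparing two graphs on a club of levels.

\begin{theorem}\label{thm:subdivisions}
Let $\mathcal H$ be a set of at most $\aleph_1$ graphs, each with an end of uncountable degree. There is a graph with an end of degree $\aleph_1$ that contains no subdivision of any member of $\mathcal H$.
\end{theorem}

\begin{proof}
We may assume that $\mathcal H=\{H_\xi:\xi<\omega_1\}$, with repetitions allowed. Passing to subgraphs by Lemma~\ref{lem:sequence}, we may also assume that $H_\xi$ is the union of the combs of a comb sequence $(C^\xi_\alpha)_{\alpha<\omega_1}$, with associated sets $W^\xi_\alpha$ and $N^\xi_\alpha$.

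Fix a special Aronszajn tree $T$ with ladders satisfying $(\star)$. For every countable limit ordinal $\delta$, list the ordinals below $\delta$ in order type $\omega$. Each $N^\xi_\delta$ is an infinite subset of $\bigcup_{\alpha<\delta}W^\xi_\alpha$. So for each $t\in T^\delta$ we can pass to a subsequence $(c_n(t))$ of its ladder such that
\begin{equation}\label{eq:thin}
\bigl|N^\xi_\delta\cap W^\xi_{\hgt(c_n(t))}\bigr|\ge2n
\end{equation}
whenever $\xi$ is among the first $n$ ordinals in the list. Let $I$ be the ray inflation for these ladders. By Lemma~\ref{lem:sequence}, it has an end of degree $\aleph_1$. If $t<u$ are limit nodes and $c_n(u)<t$, then $c_0(u),\ldots,c_n(u)$ all belong to $S_t$, so $n<|S_t|$. Hence
\begin{equation}\label{eq:cone}
N(\up t\times\omega)\subseteq\{(c_n(t),n):n<\omega\}\cup\bigl(S_t\times\{0,\ldots,|S_t|-1\}\bigr).
\end{equation}

Suppose that $I$ contains a subdivision of $H_\xi$, with branch vertices $\varphi(v)$ for $v\in V(H_\xi)$. Put $I^{<\alpha}=T^{<\alpha}\times\omega$. Both $(I^{<\alpha})$ and $(W^\xi_\alpha)$ are continuous increasing sequences of countable sets, and each vertex of $I$ is an inner vertex of at most one subdivided edge. So there is a club $E$ of limit ordinals $\alpha$ such that
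\begin{enumerate}[label=\textup{(\alph*)}]
\item $\varphi(v)\in I^{<\alpha}$ if and only if $v\in W^\xi_\alpha$;
\item if a subdivided edge has an inner vertex in $I^{<\alpha}$, then both ends of the original edge lie in $W^\xi_\alpha$.
\end{enumerate}
Let $\delta>\xi$ be a limit point of $E$. By (a) and (b), the subdivision of the comb with index $\delta$, with its teeth removed, is a connected subgraph of $I-I^{<\delta}$. It therefore lies in $\up t\times\omega$ for some $t\in T^\delta$, and $\varphi[N^\xi_\delta]\subseteq N(\up t\times\omega)$.

For arbitrarily large $n$ there is $\alpha\in E$ with $\hgt(c_n(t))<\alpha\le\hgt(c_{n+1}(t))$. For all sufficiently large such $n$, we obtain from \eqref{eq:thin}, (a) and \eqref{eq:cone} that
\[
2n\le\bigl|N^\xi_\delta\cap W^\xi_\alpha\bigr|\le\bigl|N(\up t\times\omega)\cap I^{<\alpha}\bigr|\le n+1+|S_t|^2.
\]
This is impossible.
\end{proof}

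\section{Open problems}\label{sec:open}

Our results do not decide $\HCm(\kappa)$ for $\mu<\kappa\le2^\mu$ when $\mu$ is a singular strong limit of countable cofinality and $2^\mu>\mu^+$.

\begin{question}
Is it consistent, relative to large cardinals, that $\HCm(\kappa)$ holds for every uncountable $\kappa$?
\end{question}

By Theorem~\ref{thm:strong-limit}, SCH would have to fail at every singular strong limit of countable cofinality, so large cardinals are needed. By Theorem~\ref{thm:grid}(iii), a ZFC counterexample at a regular cardinal would give in ZFC a regular uncountable cardinal that is not a precalibre of measure algebras. See \cite{DzamonjaPlebanek,Shelah} for work on such cardinals.

\begin{question}
If $\kappa>2^{\aleph_0}$ is regular and $\GT(\kappa)$ holds, must $\kappa$ be a precalibre of measure algebras?
\end{question}

Above $\aleph_\omega$ and below the continuum, our positive results use Martin's axiom or precalibres.

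\begin{question}
Can $\HCm(\kappa)$ fail for a regular cardinal $\kappa$ with $\aleph_\omega<\kappa\le2^{\aleph_0}$?
\end{question}

\end{document}
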